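\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\widetilde{\mathbb H}}
\newcommand{\DD}{\mathcal D}
\newcommand{\red}{\Delta^{\mathrm{red}}}
\newcommand{\tA}{\mathrm{A_2}}
\newcommand{\tB}{\mathrm{B_2}}
\newcommand{\tG}{\mathrm{G_2}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Inversion and discriminant for types $\tA$, $\tB$, $\tG$]
{A short proof of the inversion and discriminant theorems\\
{\footnotesize (Period integrals of types $\tA$, $\tB$ and $\tG$)}}
\author{Claude}
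\date{Autonomous unpublished manuscript}
\maketitle

K.~Saito solved the Jacobi inversion problem for the families of elliptic curves of types $\tA$, $\tB$ and $\tG$. He identified their coordinate rings with the rings of modular forms for $\Gamma_1(N)$, $N=1,2,3$, and deduced his discriminant conjecture for these types. We give a short proof of all these results from the elementary properties of the Weierstrass functions. An estimate for the shortest period shows that modular forms are polynomials on the parameter space. A modular form without zeros is therefore a monomial in the factors of the discriminant, and the eta-products are found by comparing exponents. No dimension formula and no modular property of the eta function is assumed. Earlier work is discussed in \S8.

\tableofcontents

\section{Introduction}

The paper \cite{S2} studies the period maps of three families of elliptic curves over a plane $S$, of levels $N=1,2$ and $3$. Its main results are Theorems 5.1, 8.1, 9.2 and 10.1, and the final Theorem 11.1 to which they lead. We reprove all five, without using any result of \cite{S2}.

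In \S2 we fix the families and list the classical facts that we use. In \S3 one substitution for each type puts the curve into Weierstrass form. It shows that the complement of the discriminant is the set of lattices with a marked point of order $N$.

The inversion problem is solved in \S4 (Theorem \ref{period}). The monodromy group does not have to be computed beforehand: it is $\Gamma_1(N)$ because the period domain is connected. In \S5 the addition formula for the Weierstrass zeta function gives the partial fraction expansions, and we determine the ring of Eisenstein series (Theorem \ref{eisenstein}).

In \S6 we show that the size of a point of $S$ is comparable to the inverse of its shortest period. Holomorphy at the cusps then means local boundedness on $S$, and Riemann's extension theorem gives the ring of modular forms (Theorem \ref{ring}).

In \S7 we apply this to the discriminants of the sublattices of the period lattice. The outcome is Theorem \ref{main}, which contains the following two statements.

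\smallskip
(1) {\it The product $\eta(\tau)\eta(N\tau)$ is a cusp form of weight $1$ for $\Gamma_1(N)$ with Saito's character. With $k=12/(N+1)$, its $k$th power generates the anti-invariants, and its $2k$th power is a constant multiple of the reduced discriminant.}

\smallskip
(2) {\it In each type the discriminant is a rational multiple of $\pi^{12}\eta(\tau)^{24}$.}

\section{The families of types $\tA$, $\tB$ and $\tG$}

Let $S=\C^2$ have coordinates $g=(s,l)$, written $(g_s,g_l)$ in \cite{S2}. The affine curve $E_g$ is defined by $F=0$, where
\[
\begin{array}{ll}
\tA: & F=y^2-4x^3+sx+l,\\[2pt]
\tB: & F=y^2-x^4+sx^2-l-s^2/8,\\[2pt]
\tG: & F=x(y^2-x^2)+s(3x^2+y^2)-l-2s^3 .
\end{array}
\]
We give $s$ and $l$ the weights $m$ and $k$ of Table 1.
\[
\begin{array}{c|ccccc|ccc}
 & N & m & k & a & b & \kappa & c & c'\\ \hline
\tA & 1 & 4 & 6 & s^3-27l^2 & 1 & 4096 & 1 & 1\\
\tB & 2 & 2 & 4 & s^2+8l & s^2-8l & 8 & 512 & 256\\
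\tG & 3 & 1 & 3 & 2s^3+l & 2s^3-l & 432 & 256/27 & 16
\end{array}
\]
\centerline{Table 1: Levels, weights, factors of the discriminant, and constants}

\medskip\noindent
The \emph{discriminant} is $\Delta=ab^N$, of weight $12$. The \emph{reduced discriminant} is $\red=ab$, of weight $2k$. Their zero locus is $D\subset S$.

For $g\notin D$, let $\overline E_g$ be the smooth compactification of $E_g$. It has $N$ points at infinity. In type $\tB$ we have $y/x^2=-1$ at $\infty_1$ and $y/x^2=1$ at $\infty_2$. In type $\tG$ we have $y/x=-1$ at $\infty_1$ and $y/x=1$ at $\infty_2$. In type $\tA$ we put $\infty_2=\infty_1$. The \emph{primitive form} is
\[
\zeta_F=\operatorname{Res}\frac{dx\wedge dy}{F}=\frac{dx}{\partial F/\partial y}.
\]

The \emph{period domain} is $\HH=\{\omega=(\omega_0,\omega_1)\mid \im(\omega_1/\omega_0)>0\}$. We put $\tau=\omega_1/\omega_0$ and $q=e^{2\pi i\tau}$. Real matrices of determinant $1$ act on the column ${}^t(\omega_1,\omega_0)$. The group $\Gamma_1(N)$ consists of the matrices in $\mathrm{SL}_2(\Z)$ whose second row is congruent to $(0,1)$ modulo $N$.

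For a lattice $\Omega$ let $\wp,\zeta$ be the Weierstrass functions. Let $G_j(v)=\sum(v+u)^{-j}$ for $j\ge3$, the sum being over the $u\in\Omega$ with $v+u\ne0$. Put $g_2=60G_4(0)$, $g_3=140G_6(0)$ and $\DD=g_2^3-27g_3^2$. We use the following textbook facts \cite{A,WW}.

\smallskip
(W1) The map $(\wp,\wp')$ identifies $\C/\Omega$ with the projective cubic $\wp'^2=4\wp^3-g_2\wp-g_3$, and $\DD\ne0$. The zeros of $\wp'$ are the points of order $2$. The zeros and the poles of an elliptic function have the same number and the same sum modulo $\Omega$.

\smallskip
(W2) For $v\notin\Omega$ one has the addition formula
\[
h_v(z):=\zeta(z)-\zeta(z-v)-\zeta(v)=-\frac12\,\frac{\wp'(z)+\wp'(v)}{\wp(z)-\wp(v)} .
\]

(W3) For $\Omega=\Z+\Z\tau$, the invariants are power series convergent for $|q|<1$:
\[
g_2=\tfrac{4\pi^4}{3}(1+240q+2160q^2+\cdots),\quad
g_3=\tfrac{8\pi^6}{27}(1-504q-16632q^2-\cdots).
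\]
Hence $\DD=(2\pi)^{12}(q-24q^2+\cdots)$. As $q\to0$, the function $\wp(z)$ tends to $\pi^2/\sin^2\pi z-\pi^2/3$ locally uniformly on $\C\setminus\Z$.

\section{Weierstrass forms and marked lattices}

For $g\notin D$ we define coordinates $X,Y$ and a cubic $C_g$ as follows.
\[
\begin{array}{c|lll}
 & X & Y & C_g(X)\\ \hline
\tA & 4x & 8y & 4X^3-16sX-64l\\[2pt]
\tB & 2x^2-2y-s & -4xX & 4X^3+8sX^2+2bX\\[2pt]
\tG & 2b/(x+y-2s) & (y-3x)X & 4X^3+(6sX+2b)^2
\end{array}
\]
\centerline{Table 2: Weierstrass coordinates}

\medskip\noindent
The discriminant of the monic cubic $C_g/4$ is $256\Delta$, $\Delta/2$ and $27\Delta$ respectively, that is, $\kappa\Delta/16$. So $C_g$ has distinct roots exactly when $g\notin D$.

\begin{fact}\label{weier}
The substitution identifies $\overline E_g$ with the projective cubic $Y^2=C_g(X)$, the form $\zeta_F$ with $dX/Y$, and $\infty_1$ with the point at infinity. The point $\infty_2$ becomes $(0,0)$ in type $\tB$ and $(0,-2b)$ in type $\tG$.
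\end{fact}

\begin{proof}
In type $\tA$ it is a rescaling. In the other types we rewrite $F$ and invert the substitution:
\begin{equation}\label{inverse}
\begin{array}{ll}
\tB: & F=\frac18b+\frac14X^2-X(x^2-\frac12s),\\[4pt]
 & x=-\dfrac{Y}{4X},\qquad y=x^2-\dfrac{X+s}2;\\[10pt]
\tG: & F=b+\frac18(x+y-2s)\big((x+y+4s)^2-(y-3x)^2\big),\\[4pt]
 & x=\dfrac s2+\dfrac{2b-Y}{4X},\qquad y=\dfrac{3s}2+\dfrac{6b+Y}{4X}.
\end{array}
\end{equation}
Since $b\ne0$, the substitution is an isomorphism from an open set containing $E_g$ onto $\{X\neq0\}$.

The Jacobian $J=\partial(X,Y)/\partial(x,y)$ is $32$, $-8X$ and $-2X^3/b$ in the three types. The expressions for $F$ give $Y^2-C_g(X)=2JF$ in each case. So the curves correspond, and
\[
\frac{dx\wedge dy}{F}=\frac{2\,dX\wedge dY}{Y^2-C_g(X)},
\]
whose residue is $dX/Y$. The labels of the points at infinity follow by evaluating $y/x^2$ or $y/x$ with \eqref{inverse}.
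\end{proof}

The form $dX/Y$ is holomorphic and has no zeros on the compact connected curve $\overline E_g$. The flow of the dual vector field is an action of $\C$ with open orbits, so it is transitive. The stabilizer is discrete and cocompact, and it is the group $\Omega_g$ of periods. Thus $z=\int_{\infty_1}\zeta_F$ identifies $\overline E_g$ with $\C/\Omega_g$. Put $t_g=z(\infty_2)$.

A \emph{marked lattice} is a pair $(\Omega,t)$, where $\Omega$ is a lattice and $t\in\C/\Omega$ has exact order $N$.

\begin{lemma}\label{marked}
The map $g\mapsto(\Omega_g,t_g)$ is a bijection from $S\setminus D$ onto the set of marked lattices. Its inverse is given by
\begin{equation}\label{formulas}
\begin{array}{lll}
\tA: & s=\frac{15}4G_4(0), & l=\frac{35}{16}G_6(0);\\[4pt]
\tB: & s=\frac32\wp(t), & b=\wp''(t)=6G_4(t);\\[4pt]
\tG: & s=\frac23\zeta(t)-\frac13\zeta(2t), & b=-\frac12\wp'(t)=G_3(t).
\end{array}
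\end{equation}
In type $\tG$ also $s^2=\frac13\wp(t)$. In all types $\DD(\Omega_g)=\kappa\Delta(g)$.
\end{lemma}

\begin{proof}
\emph{Step 1. From $g$ to $(\Omega,t)$.}
The only pole of $X(z)$ is a double pole at $0$, necessarily without residue. Also $Y=X'$, and $Y^2=4X^3+\cdots$ makes the leading coefficient of $X$ equal to $1$. Hence, for a constant $e$,
\begin{equation}\label{cubic}
X=\wp-e,\quad Y=\wp',\quad C_g(X)=4(X+e)^3-g_2(X+e)-g_3 .
\end{equation}
Comparing discriminants gives $\DD=\kappa\Delta$. Comparing the coefficients of $X^2$ gives $e=0$, $\frac23s$ and $3s^2$ in the three types. For $N>1$ we have $X(t)=0$, so $e=\wp(t)$.

In type $\tB$ we have $\wp'(t)=0$, so $t$ has order $2$. In type $\tG$,
\begin{equation}\label{flex}
(Y+6sX+2b)(Y-6sX-2b)=4X^3 .
\end{equation}
At $t$ the second factor equals $-4b\ne0$. So the first has a triple zero at $t$, and its only pole is a triple pole at $0$. By (W1), $t$ has order $3$.

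\smallskip
\emph{Step 2. From $(\Omega,t)$ to $g$.}
Put $e=0$ if $N=1$, and $e=\wp(t)$ otherwise. Let $X=\wp-e$ and $Y=\wp'$. Then $Y^2=C(X)$, where the cubic $C$ has leading coefficient $4$ and distinct roots.

If $N=1$, then $C$ has no quadratic term. If $N=2$, then $C(0)=\wp'(t)^2=0$. In both cases $C=C_g$ for exactly one $g$.

If $N=3$, then $X$ has simple zeros at $\pm t$. So there is exactly one pair $(s,b)$ for which $Y+6sX+2b$ vanishes at least twice at $t$. Its third zero is $-2t=t$. Replacing $z$ by $-z$ shows that $Y-6sX-2b$ has a triple zero at $-t$. The two sides of \eqref{flex} now have the same divisor and the same leading term, so they are equal. Thus $C=C_g$ and $Y(t)=-2b$.

In each case $g\notin D$, and (W1) and Fact \ref{weier} show that $(\Omega_g,t_g)=(\Omega,t)$. By Step 1, every $g$ with this marked lattice satisfies the conditions just used, so $g$ is unique.

\smallskip
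\emph{Step 3. The formulas.}
In type $\tA$, \eqref{cubic} says $g_2=16s$ and $g_3=64l$. In type $\tB$, we have $\wp(t)=\frac23s$ and $\wp''(t)=\frac12C_g'(0)=b$. In type $\tG$, we have $\wp(t)=3s^2$ and $\wp'(t)=-2b$. Moreover $h_{2t}=-(Y+2b)/2X$ by (W2). At $z=t$ the left side is $2\zeta(t)-\zeta(2t)$, and the right side is $3s$ because of the triple zero.
\end{proof}

\section{The period map}

Call a basis $(\gamma_0,\gamma_1)$ of $H_1(\overline E_g,\Z)$ \emph{admissible} if its periods $\omega_j=\int_{\gamma_j}\zeta_F$ satisfy $\omega\in\HH$ and $t_g\equiv\omega_0/N \bmod \Omega_g$.\footnote{The positively oriented basis of vanishing cycles in \cite[\S3]{S2} is admissible by its construction. There $\gamma_0$ is homologous to a sum of $N$ arcs, the first of which runs from $\infty_1$ to $\infty_2$. The arcs are permuted cyclically by an automorphism preserving $\zeta_F$.}
Fix any admissible basis at any base point of $S\setminus D$. Let $\widetilde S\to S\setminus D$ be the covering defined by the kernel of the monodromy on $H_1(\overline E_g,\Z)$. The periods of the continued basis define the \emph{period map} $P$ on $\widetilde S$.

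\begin{theorem}\label{period}
The monodromy group is $\Gamma_1(N)$, and $P:\widetilde S\to\HH$ is an equivariant biholomorphic map. The point $P^{-1}(\omega)$ lies over the point of $S$ given by \eqref{formulas} for
\begin{equation}\label{pair}
\Omega=\Z\omega_0+\Z\omega_1,\qquad t=\omega_0/N .
\end{equation}
\end{theorem}

\begin{proof}
Every marked lattice has the form \eqref{pair}. Indeed, since $N\le3$, the class of $Nt$ in $\Omega/N\Omega$ contains a nonzero vector with coordinates in $\{0,\pm1\}$ in a given basis. This vector is primitive and can be taken as $\omega_0$. Two points of $\HH$ give the same marked lattice exactly when they differ by an element of $\Gamma_1(N)$.

By Lemma \ref{marked}, the formulas \eqref{formulas} therefore define a holomorphic surjection $\Phi:\HH\to S\setminus D$ whose fibres are the orbits of $\Gamma_1(N)$. The action is free and properly discontinuous, being that of a discrete subgroup on $\HH\simeq\mathrm{GL}_2^+(\R)$. A holomorphic bijection of complex manifolds is biholomorphic. Hence $\Phi$ is a Galois covering with group $\Gamma_1(N)$.

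The isomorphism $(\wp-e,\wp'):\C/\Omega\to\overline E_{\Phi(\omega)}$ depends holomorphically on $\omega$. It takes the segments $[0,\omega_0]$ and $[0,\omega_1]$ to a continuous family of admissible bases with periods $\omega$. So continuing an admissible basis along a path is the same as lifting that path through $\Phi$.

The monodromy of the family is thus the monodromy of $\Phi$. As $\HH$ is connected, its image is $\Gamma_1(N)$ and its kernel is $\Phi_*\pi_1(\HH)$. Hence $\widetilde S$ and $\HH$ are isomorphic coverings, and the isomorphism matching the base points is $P$.
\end{proof}

From now on, functions on $S\setminus D$ are regarded as functions on $\HH$ through $\Phi$. By \eqref{formulas}, $s$ and $l$ are homogeneous in $\omega$ of degrees $-m$ and $-k$. They are algebraically independent because $\Phi$ has open image.

\section{Eisenstein series of types $\tA$, $\tB$ and $\tG$}

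Substituting \eqref{cubic} and (W2) into \eqref{inverse}, we obtain the partial fraction expansions
\begin{equation}\label{partial}
\begin{array}{lll}
\tA: & x=\frac14\wp(z), & y=\frac18\wp'(z);\\[4pt]
\tB: & x=\frac12h_t(z), & y=\frac14\wp(z-t)-\frac14\wp(z);\\[4pt]
\tG: & x=\frac12s+\frac12h_t(z), & y=\frac32s+\frac12h_t(z)-h_{2t}(z).
\end{array}
\end{equation}
In type $\tB$ we used $y=x'/2$, and in type $\tG$ one inserts $s=\frac23\zeta(t)-\frac13\zeta(2t)$. These are the expansions of \cite[Theorem 8.1]{S2}. The \emph{Eisenstein series} of the given type are by definition the Laurent coefficients at $z=0$ of the right sides, viewed as functions on $\HH$.

\begin{theorem}\label{eisenstein}
The $\Q$-algebra generated by the Eisenstein series is $\Q[s,l]$.
\end{theorem}

\begin{proof}
Write $\wp=z^{-2}+\sum_{n\ge1}p_nz^{2n}$. The differential equation gives $p_1=g_2/20$, $p_2=g_3/28$ and
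\[
(2n+3)(n-2)\,p_n=3\sum_{i+j=n-1}p_ip_j\qquad(n\ge3).
\]
By \eqref{cubic}, $e$, $g_2$ and $g_3$ lie in $\Q[s,l]$. So do the Laurent coefficients of $X$, $Y$ and $1/X$, since $X$ has leading coefficient $1$. By \eqref{inverse}, so do those of $x$ and $y$.

Conversely, $x(z)$ begins in the three types with
\[
\tfrac14z^{-2}+\tfrac15sz^2,\qquad \tfrac12z^{-1}+\tfrac13sz,\qquad \tfrac12z^{-1}+\tfrac12s .
\]
So $s$ belongs to the algebra. The constant term of the identity $F(x(z),y(z),s,l)=0$ expresses $l$ as a rational polynomial in $s$ and the Eisenstein series.
\end{proof}

\begin{remark}
The inversion formulas of \cite[Theorem 9.2]{S2} are \eqref{formulas}, rewritten with $G_4(t)=\wp(t)^2-5G_4(0)$ in type $\tB$ and with $\zeta(2t)=2\zeta(\omega_0/2)-\zeta(t)$ in type $\tG$.
\end{remark}

\section{The ring of modular forms}

A \emph{modular form} of weight $w\ge0$ is a $\Gamma_1(N)$-invariant holomorphic function $f$ on $\HH$, homogeneous of degree $-w$, which is holomorphic at the cusps. The last condition means that $(f\circ M)(1,\tau)$ is bounded as $\im\tau\to\infty$, for every $M\in\mathrm{SL}_2(\Z)$. If these functions tend to $0$, then $f$ is a \emph{cusp form}. For a form with a character $\chi$, invariance is replaced by $f\circ M=\chi(M)f$. The classical modular form is $f(1,\tau)$.

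Let $\mu=\mu(\Omega)$ be the length of a shortest nonzero vector of $\Omega$. Every lattice has a basis with $|\omega_0|=\mu$ and $\im\tau\ge\sqrt3/2$.

\begin{fact}\label{cusp}
An invariant holomorphic function $f$ of degree $-w$ is holomorphic at the cusps if and only if $\mu^wf$ is bounded on $\HH$.
\end{fact}

\begin{proof}
There are only finitely many functions $(f\circ M)(1,\tau)$, and each is periodic in $\tau$. If they are bounded as $\im\tau\to\infty$, they are therefore bounded on $\im\tau\ge\sqrt3/2$. A basis as above then gives the bound for $\mu^wf$. For the converse, note that $\mu(\Z+\Z\tau)=1$ when $\im\tau\ge1$.
\end{proof}

Put $\|g\|=|s|^{1/m}+|l|^{1/k}$. We write $\asymp$ between two quantities whose ratio lies between positive constants.

\begin{lemma}\label{short}
On $S\setminus D$ one has $\|g\|\asymp1/\mu(\Omega_g)$.
\end{lemma}

\begin{proof}
We compare both sides with $\nu=|g_2|^{1/4}+|g_3|^{1/6}$.

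The product $\nu\mu$ is invariant under rescaling of the lattice. So we may take $\Omega=\Z+\Z\tau$ with $\mu=1$ and $\im\tau\ge\sqrt3/2$. By (W1) and (W3), $\nu$ is then a continuous function without zeros on the closed disc $|q|\le e^{-\pi\sqrt3}$. Hence $\nu\asymp1/\mu$.

By \eqref{cubic}, $g_2$ and $g_3$ are polynomials on $S$ of weights $4$ and $6$. At a common zero, $C_g=4(X+e)^3$. This forces $e=0$: in type $\tB$ because $C_g(0)=0$, and in type $\tG$ because $C_g-4X^3=4e(3X^2+3eX+e^2)$ must be a square. So $C_g=4X^3$, and $g=0$. Thus $\nu$ is continuous, of weight $1$, and positive on the compact set $\|g\|=1$. Hence $\nu\asymp\|g\|$.
\end{proof}

\begin{theorem}\label{ring}
The ring of modular forms for $\Gamma_1(N)$ is $\C[s,l]$. In particular it is generated by the Eisenstein series of the corresponding type.
\end{theorem}

\begin{proof}
By Theorem \ref{period}, Fact \ref{cusp} and Lemma \ref{short}, the modular forms of weight $w$ are the holomorphic functions $f$ of weight $w$ on $S\setminus D$ with $|f|\le \mathrm{const}\cdot\|g\|^w$. Every polynomial of weight $w$ satisfies this bound. Conversely, such an $f$ is locally bounded along $D$, so it extends holomorphically to $S$ by Riemann's extension theorem. Its Taylor series at $0$ contains only monomials of weight $w$, and there are finitely many of these.
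\end{proof}

\begin{corollary}\label{unit}
A modular form without zeros on $\HH$ is a constant multiple of $a^ib^j$ for some integers $i,j\ge0$.
\end{corollary}

\begin{proof}
It is a polynomial whose zeros lie in $D$. Each of its irreducible factors therefore divides $ab$, and $a$ and $b$ are irreducible, except that $b=1$ for $N=1$.
\end{proof}

\section{The discriminant conjecture}

Saito's character $\vartheta$ of $\Gamma_1(N)$ is specified in \cite[\S\S4, 11]{S2} by
\[
\vartheta(A)=\vartheta(B)=e^{\pi i/k},\qquad
A=\begin{pmatrix}1&0\\-N&1\end{pmatrix},\quad
B=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Its existence will come out of the proof below. Its uniqueness follows from a well-known fact.

\begin{fact}\label{generate}
The matrices $A$ and $B$ generate $\Gamma_1(N)$.
\end{fact}

\begin{proof}
Let an element have first column ${}^t(u,v)$ with $v\ne0$. Left multiplication by a power of $B$ achieves $0<|u|\le|v|/2$ if $|v|>1$. It achieves $u=1$ if $|v|=1$, which happens only for $N=1$. A power of $A$ then replaces $v$ by $v'$ with $|v'|\le N|u|/2<|v|$. Repeating this, we reach $\pm B^j$. Finally, $-1$ equals $(AB)^3$ for $N=1$ and $(AB)^2$ for $N=2$, and it does not lie in $\Gamma_1(3)$.
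\end{proof}

An \emph{anti-invariant} is a modular form with the character $\vartheta^k$, which takes the values $\pm1$. Put
\[
\eta(\tau)=e^{\pi i\tau/12}\prod_{n\ge1}(1-q^n),\qquad
\lambda=\eta(\tau)\,\eta(N\tau)\,\omega_0^{-1}.
\]

\begin{theorem}\label{main}
In each of the three types the following hold, with $c$ and $c'$ as in Table 1.

\smallskip
{\rm 1. (i)} The function $\lambda$ is a cusp form of weight $1$ for $\Gamma_1(N)$ with character $\vartheta$.

{\rm (ii)} The power $\lambda^k$ generates the anti-invariants as a module over the ring of modular forms.

{\rm (iii)} $\red=c'\pi^{2k}\lambda^{2k}$.

\smallskip
{\rm 2.} $\Delta=c\,\pi^{12}\,\eta(\tau)^{24}\,\omega_0^{-12}$.
\end{theorem}

\begin{proof}
We write $\doteq$ for equality up to a nonzero constant factor. By Lemma \ref{short}, $|\DD|\le\mathrm{const}\cdot\mu^{-12}$. Passing to a sublattice cannot decrease $\mu$. Hence any $\Gamma_1(N)$-invariant product of discriminants of sublattices of $\Omega$ is a modular form without zeros, and Corollary \ref{unit} applies to it.

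\smallskip
\emph{Step 1. Proof of 2.} This step follows Kohnen \cite{K}. The sublattices of index $n$ in $\Z+\Z\tau$ are
\[
\Z d+\Z(n\tau/d+j),\qquad d\mid n,\quad 0\le j<d.
\]
Their number is $\sigma(n)=\sum_{d\mid n}d$. The product of their discriminants is a form for $\mathrm{SL}_2(\Z)$ of weight $12\sigma(n)$. Write $\DD(\tau)=\DD(\Z+\Z\tau)$. Corollary \ref{unit} for $N=1$ gives
\[
\prod_{d,j}\DD\Big(\frac{n\tau/d+j}{d}\Big)\doteq\DD(\tau)^{\sigma(n)} .
\]
Since $\DD/q$ has no zero in the unit disc, we can write
\[
\DD(\tau)=(2\pi)^{12}q\exp\sum_{r\ge1}u_rq^r,\qquad u_1=-24 .
\]
Take logarithms in the previous identity and sum over $j$. The terms linear in $\tau$ cancel, and we get
\[
\sum_{d\mid n}d\sum_{r\ge1}u_{dr}\,q^{rn/d}=\sigma(n)\sum_{r\ge1}u_rq^r .
\]
The coefficient of $q$ gives $nu_n=-24\sigma(n)$. Therefore $\sum u_nq^n=24\sum\log(1-q^n)$, and $\DD(\tau)=(2\pi)^{12}\eta(\tau)^{24}$. Now 2 follows from $\DD=\kappa\Delta$ and $c=2^{12}/\kappa$.

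\smallskip
\emph{Step 2. Proof of} (iii). The sublattice
\[
\Omega'=\Z\omega_0+\Z N\omega_1=N(\Omega+\Z t)
\]
depends only on the marked lattice, so $\DD(\Omega')$ is invariant. By Step 1,
\begin{equation}\label{two}
\DD(\Omega')\doteq\eta(N\tau)^{24}\omega_0^{-12},\qquad
\lambda^{24}\doteq\DD(\Omega)\,\DD(\Omega').
\end{equation}
For $N=1$, (iii) is the same as 2. Let $N>1$ and $\omega_0=1$. By \eqref{formulas} and (W3), the value of $b$ at $q=0$ is
\[
b_0=2\pi^4\quad(\tB),\qquad b_0=4\pi^3/(3\sqrt3)\quad(\tG).
\]
As $b_0\neq0$ and $ab^N\doteq\DD(\Omega)$ has a simple zero at $q=0$, so does $a$.

By Corollary \ref{unit}, $\DD(\Omega')\doteq a^ib^j$. The order at $q=0$ gives $i=N$, and the weight gives $i+j=N+1$. Thus
\begin{equation}\label{swap}
\DD(\Omega)\doteq ab^N,\qquad \DD(\Omega')\doteq a^Nb .
\end{equation}
Multiplying, we get $(ab)^{N+1}\doteq\lambda^{24}$. Since $24=2k(N+1)$ and $\HH$ is connected, $ab\doteq\lambda^{2k}$. The constant is the coefficient of $q$ in $\Delta/b^{N-1}$, namely $c\pi^{12}/b_0^{N-1}=c'\pi^{2k}$.

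\smallskip
\emph{Step 3. Proof of} (i). The Fricke matrix
\[
W=\frac1{\sqrt N}\begin{pmatrix}0&-1\\N&0\end{pmatrix}
\]
replaces $\Omega$ by $\Omega'/\sqrt N$ and $\Omega'$ by $\sqrt N\,\Omega$. By \eqref{two}, $\lambda^{24}$ is invariant under $W$ as well as under $\Gamma_1(N)$. Since $\HH$ is connected, the group they generate acts on $\lambda$ through a character $\chi$. The definition of $\eta$ gives
\[
\chi(B)=e^{\pi i(N+1)/12}=e^{\pi i/k},
\]
and $A=WBW^{-1}$ gives $\chi(A)=\chi(B)$. So $\vartheta$ exists and is the restriction of $\chi$. At every cusp $\DD(\Omega)$ tends to $0$ and $\DD(\Omega')$ is bounded. Hence $\lambda$ is a cusp form.

\smallskip
\emph{Step 4. Proof of} (ii). By (i), $\lambda^k$ is an anti-invariant. Let $f$ be another. Then $f^2$ and $f\lambda^k$ are polynomials by Theorem \ref{ring}, and $(f\lambda^k)^2\doteq f^2\red$. Since $\red$ is squarefree, it divides $f\lambda^k$. By (iii), $f\lambda^k=h\lambda^{2k}$ for a polynomial $h$, so $f=h\lambda^k$.
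\end{proof}

\begin{remark}
By (iii), the value of $\vartheta$ on the monodromy of a loop in $S\setminus D$ is $\exp\big(\frac1{2k}\oint d\log\red\big)$. This is $e^{\pi i/k}$ for a positive meridian of any component of $D$, which is the topological description of the character.
\end{remark}

\begin{remark}\label{quotients}
Let $N>1$ and $\omega_0=1$. Solving (iii) and 2 for $a$ and $b$ gives
\[
\begin{array}{lll}
\tB: & a=128\pi^4\,\dfrac{\eta(2\tau)^{16}}{\eta(\tau)^8}, & b=2\pi^4\,\dfrac{\eta(\tau)^{16}}{\eta(2\tau)^8};\\[12pt]
\tG: & a=12\sqrt3\,\pi^3\,\dfrac{\eta(3\tau)^{9}}{\eta(\tau)^3}, & b=\dfrac{4\pi^3}{3\sqrt3}\,\dfrac{\eta(\tau)^{9}}{\eta(3\tau)^3}.
\end{array}
\]
The matrix $W$ exchanges the two cusps $i\infty$ and $0$. By \eqref{swap} it exchanges $a$ and $b$ up to constants. So $a$ vanishes only at $i\infty$ and $b$ only at $0$. This is the correspondence between cusps and components of $D$ in \cite[\S10]{S2}.

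It also fixes the dictionary with the generators used there. The forms $\alpha_m$ have constant term $1$, the form $\beta_4$ begins with $q$, and $\beta_3$ takes the values of $\alpha_1^3$ at $i\infty$ and of $-\alpha_1^3$ at $0$. By \eqref{formulas} and (W3), we get $s=\pi^2\alpha_2$ and $a=128\pi^4\beta_4$ in type $\tB$. In type $\tG$ we get $s=\pi\alpha_1/\sqrt3$ and $l=-2(\pi/\sqrt3)^3\beta_3$. In type $\tA$, $s$ and $l$ are $\pi^4/12$ and $\pi^6/216$ times the normalized Eisenstein series.
\end{remark}

\begin{remark}
In type $\tG$, the tables in \cite[\S11]{S2} display $-27/4$ and $-4$ in place of our $c=256/27$ and $c'=16$. The expressions for $a$ and $b$ in that paper agree with Remark \ref{quotients} and yield our values. The theorem there is stated up to constants and is not affected.
\end{remark}

\section{Concluding Remarks}

The discriminant conjecture was posed in \cite[\S6]{S1} for all crystallographic reflection groups. Theorems \ref{period}, \ref{eisenstein}, \ref{ring} and \ref{main} are due to Saito \cite{S2}. His proof begins with vanishing cycles and Artin groups, and continues with the Gauss--Manin connection and the formal solutions of Hamilton's equations. It then uses the structure theorem of Aoki and Ibukiyama \cite{AI}, the cusp values of Aoki and Saito \cite{AS}, a criterion for eta-quotients \cite{RW}, and the transformation law of $\eta$. The proof above needs none of these. We have not reproved the descriptions of the vanishing cycles and of the fundamental group, which have their own interest.

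The cubics of Table 2 for $N=2,3$ are the classical normal forms of a curve with a torsion point, and Steps 1 and 2 of Lemma \ref{marked} are the usual argument for them. For $N=3$ see Mahowald and Rezk \cite{MR}, who also obtain an algebraic counterpart of \eqref{swap} from an explicit isogeny. That the coefficients of the normal forms generate the rings of modular forms is also known. Hornbostel and Naumann \cite[\S3.2]{HN} derive it for $N=3$ from the orders at the two cusps. The proof of Jacobi's product formula through sublattices is Kohnen's \cite{K}. The growth criterion of Fact \ref{cusp} and the conjugation by the Fricke matrix are standard devices.

What the present paper adds is the reduction of Saito's families in Table 2, and the deduction of the modular statements for all three levels from the single estimate of Lemma \ref{short}. In comparison with an argument assembled from the classical theory, it dispenses with the $j$-invariant, the valence formula, isogeny formulas and Fourier expansions at the cusp $0$. Jacobi's formula is obtained along the way.

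Finally, a footnote in \cite[\S11]{S2} asks why the three discriminants coincide and what $\lambda$ means. Lemma \ref{marked} answers the first question: each $\Delta$ is a constant multiple of the discriminant of the period lattice. For the second, the classes $\gamma_0$ and $N\gamma_1$ span Saito's root lattice, and $\Omega'$ is its lattice of periods. By \eqref{two}, $\lambda$ is, up to a constant, a $24$th root of the product of the discriminants of these two period lattices. The symmetry exchanging them is the reason why $\vartheta$ takes the same value on both generators.

\begin{thebibliography}{99}

\bibitem{AI}
H.~Aoki and T.~Ibukiyama, Simple graded rings of Siegel modular forms, differential operators and Borcherds products, \emph{Internat. J. Math.} 16 (2005), 249--279.

\bibitem{AS}
H.~Aoki and K.~Saito, Modular forms from the Weierstrass functions, arXiv:1909.05446.

\bibitem{A}
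T.~M.~Apostol, \emph{Modular functions and Dirichlet series in number theory}, 2nd ed., Springer, 1990, Chapter 1.

\bibitem{HN}
J.~Hornbostel and N.~Naumann, Beta-elements and divided congruences, arXiv:math/0508466.

\bibitem{K}
W.~Kohnen, A very simple proof of the $q$-product expansion of the $\Delta$-function, \emph{Ramanujan J.} 10 (2005), 71--73.

\bibitem{MR}
M.~Mahowald and C.~Rezk, Topological modular forms of level 3, arXiv:0812.2009.

\bibitem{RW}
J.~Rouse and J.~J.~Webb, On spaces of modular forms spanned by eta-quotients, \emph{Adv. Math.} 272 (2015), 200--224.

\bibitem{S1}
K.~Saito, Uniformization of the orbifold of a finite reflection group, in \emph{Frobenius manifolds}, Aspects Math. E36, Vieweg, 2004, 265--320.

\bibitem{S2}
K.~Saito, A view on elliptic integrals from primitive forms (Period integrals of type $\tA$, $\tB$ and $\tG$), arXiv:1909.02715.

\bibitem{WW}
E.~T.~Whittaker and G.~N.~Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927, Chapter XX.

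\end{thebibliography}

\end{document}
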